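\documentclass[pre,amsmath,amssymb,onecolumn,nofootinbib]{revtex4-2}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\gE}{\gamma_{\rm E}}

\begin{document}

\title{Mean-Field Depinning at a Finite Driving Velocity:\\ Solution of the Ornstein-Uhlenbeck Model at Small Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle pulled by a spring of stiffness $m^2$ through an Ornstein-Uhlenbeck force landscape is a mean-field theory for depinning with bounded force correlations. Ter Burg and Wiese analyzed it by matching two limiting models. They described a finite driving velocity $v$ by folding the quasi-static force correlator with the response function. Here we solve the model for small $m$, starting from its equation of motion and without expanding in $v$. We obtain the distribution of the spring force with an error $m^{1/2-o(1)}$, thus including all logarithmic corrections, uniformly from quasi-static driving into the sliding phase. For $m\to0$ and $v$ below the critical force $f_{\rm c}$, we obtain all multi-time distributions, also for time-dependent driving. They give in closed form the non-linear response, the avalanche statistics and the force correlator. The amplitude of the correlator does not depend on $v$, while its range and its area grow as $1/(1-v/f_{\rm c})$. Folding lowers the amplitude and conserves the area, so in this limit it fails at first order in $v$. We replace it by a change of variables which removes the velocity exactly. We also account for two constants fitted earlier, and establish the conjectured transition at $v\simeq f_{\rm c}$ together with its crossover function.
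\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mean-field theory with bounded force correlations}

Magnetic domain walls, contact lines and faults are elastic objects which advance through quenched disorder in avalanches \cite{Review}. A mean-field description keeps only their center of mass $u(t)$, attached to a spring whose other end is at $w(t)$,
\be\label{EOM}
\dot u = y+F(u),\qquad y:=m^2[w(t)-u].
\ee
If the force $F(u)$ is a random walk, this is the model of Alessandro, Beatrice, Bertotti and Montorsi (ABBM) \cite{ABBM}. Independent forces on a lattice give the discretized particle model (DPM) \cite{DPM}. Ter Burg and Wiese \cite{tBW} studied the Ornstein-Uhlenbeck process, the centered Gaussian landscape with
\be\label{OU}
\overline{F(u)F(u')}=\rme^{-|u-u'|}.
\ee
It resembles the first model at short distances and the second at long ones. Their analysis rests on the hypothesis that the DPM governs the large scales, and on simulations. In this article we derive the small-$m$ behavior directly from Eqs.~\eq{EOM} and \eq{OU}.

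\subsection{The effective disorder at a finite driving velocity}

For $w=vt$, experiments measure the correlations of the spring force,
\be
\Delta_v(w-w'):=\overline{y_w\,y_{w'}}^{\,\rm c}.
\ee
Field theory predicts their quasi-static limit $\Delta(w)$. Ref.~\cite{tBW} connects the two through the normalized response function $R(t)$,
\be\label{fold}
\Delta_v(w)=\int_0^\infty\!\rmd t\int_0^\infty\!\rmd t'\,R(t)R(t')\,\Delta(w-vt+vt').
\ee
This folding formula is perturbative. Its authors allow that $\Delta$ and $R$ may depend on $v$, but infer from simulations that the zero-velocity functions suffice, with an error probably of order $v^3$ or smaller. In this form it is used in later work \cite{Review,Magnets,FiniteT}, including the analysis of Barkhausen noise. It predicts that the area under $\Delta_v$ is conserved and that $\Delta_v(0)$ decreases linearly in $v$. We will see that neither prediction survives the limit $m\to0$.

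\subsection{Main results}
\label{s:results}

Let $\varphi(y)=\rme^{-y^2/2}/\sqrt{2\pi}$, and define $f$ by $\varphi(f)=m^2$. The scales of force, length and time, and the reduced velocity, are
\be\label{scales}
f=\sqrt{2\ln\big(m^{-2}/\sqrt{2\pi}\big)},\qquad \rho=\frac1{m^2f},\qquad \tau=\frac\rho f,\qquad \nu=\frac vf .
\ee
The solution involves two functions,
\be\label{c}
c(y):=\frac{\rme^{y^2/2}}{\int_0^y\rme^{z^2/2}\,\rmd z}=y-\frac1y+{\cal O}(y^{-3}),\qquad \lambda(y):=\varphi(y)\,c(y).
\ee
As shown below, $c(y)$ is the velocity between obstacles at force $y$, and $\lambda(y)$ is the density of obstacles stronger than $y$. They satisfy $c'=c(y-c)=1+{\cal O}(y^{-2})$ and $\lambda'=-c\lambda$. Throughout, $\delta$ denotes a quantity of size $m^{1/2-o(1)}$ as $m\to0$, which we enlarge when needed. It is smaller than every power of $1/f$.

\subsubsection{Force distribution at all velocities}
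Fix $M\ge1$, and let $w=vt$. Define $y_*>f-1$ by $c(y_*)=v$ if $v>c(f-1)$, and set $y_*=f-1$ otherwise. Let
\be\label{Q}
Q(Y):=\exp\left(-\frac1{m^2}\int_Y^\infty\frac{\varphi(y)\,c(y)^2}{c(y)-v}\,\rmd y\right)\quad\mbox{for }Y>y_*,
\ee
and $Q(Y):=0$ for $Y\le y_*$. Then in the steady state
\be\label{R1}
Q(Y-\delta)-\delta\;\le\;\Prob(y\le Y)\;\le\;Q(Y+\delta)+\delta ,
\ee
uniformly in $Y$ and in $0\le v\le Mf$, where $v=0$ means quasi-static driving. Each moment of $y$ equals that of $Q$ up to an error $\delta$.

\subsubsection{Multi-time distributions}
Let $w(t)=vt+\rho H(t/\tau)$, where $H$ is a fixed bounded non-decreasing function, Lipschitz apart from finitely many steps. Let $m\to0$ with $v>0$ and $v/f\to\nu\in[0,1)$, and set
\be
W(s):=\nu s+H(s),\qquad U(s):=\big[u(\tau s)+f/m^2\big]/\rho .
\ee
Then for any times $s_1,\dots,s_n$,
\be\label{R2}
\Prob\big[U(s_j)>Z_j\ \mbox{for all }j\big]\;\to\;\exp\left(-\int\rmd Z\max_{j:\,Z_j\ge Z}\rme^{Z-W(s_j-Z_j+Z)}\right).
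\ee
An empty maximum is zero. All joint moments converge as well.

\subsubsection{Force correlator}
For $m\to0$ at fixed $\nu\in[0,1)$, we have $f^2\Delta_v(\rho w)\to\tilde\Delta_\nu(w)$, with
\be\label{R3}
\tilde\Delta_\nu(w)=-\int_{-\infty}^\infty\rmd q\,\ln\left[1-\frac{\min\big(1,\ \rme^q,\ \rme^{(1-\nu)(q-|w|)}\big)}{1+\rme^q}\right].
\ee
In particular,
\be\label{sumrules}
\tilde\Delta_\nu(0)=\frac{\pi^2}6,\qquad\int_0^\infty\tilde\Delta_\nu(w)\,\rmd w=\frac{2\zeta(3)}{1-\nu}.
\ee

We prove Eqs.~\eq{R1} and \eq{R2} in section \ref{s:solution}. Eqs.~\eq{R3}-\eq{sumrules} and the remaining observables follow in section \ref{s:obs}.

\section{Review of known results}

Table \ref{t:compare} compares the earlier description with ours.

\begin{table}[t]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
 & Ref.~\cite{tBW} & this work\\
\hline
critical force & DPM value $-\,0.35$ (fit) & all orders in $1/f$, \Eq{R1}\\
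amplitude $\tilde\Delta_\nu(0)$ & $\pi^2/6-\nu+\dots$ & $\pi^2/6$\\
area $\int_0^\infty\tilde\Delta_\nu$ & $2\zeta(3)$ & $2\zeta(3)/(1-\nu)$\\
decay length of $\Delta_v$ & $\rho$ & $\rho/(1-\nu)$\\
response at $v>0$ & scaling argument, simulations & \Eq{kick}, any kick size\\
mean size of large avalanches & $\rho$, for $v=0$ & $\rho/(1-\nu)$\\
$v\simeq f_{\rm c}$ & transition conjectured & crossover law \eq{crossover}\\
\hline
\end{tabular}
\caption{The Ornstein-Uhlenbeck model at small $m$. The correlator entries in the middle column follow from \Eq{fold}.}
\label{t:compare}
\end{table}

\subsection{ABBM model}
The ABBM model is solved at any constant velocity \cite{ABBM,DPM}, and for arbitrary monotonic driving \cite{DLW}. Its force correlations are unbounded, so it has neither a finite $\Delta(0)$ nor a finite area with which to test \Eq{fold}.

\subsection{The discretized particle model}
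Le Doussal and Wiese \cite{DPM} solved the DPM for quasi-static driving, and studied $v>0$ numerically. For Gaussian forces and small $m$, the spring force has a Gumbel distribution. In units of $\rho$, both the jumps of $u$ and the intervals in $w$ between jumps are exponential with unit mean. The rescaled correlator is
\be\label{DeltaDPM}
\tilde\Delta_0(w)=\frac{w^2}2+{\rm Li}_2(1-\rme^{|w|})+\frac{\pi^2}6,\qquad \tilde\Delta_0'(w)=-\frac w{\rme^w-1}\quad(w>0).
\ee

\subsection{Ornstein-Uhlenbeck forces}
Ref.~\cite{tBW} introduced the picture of a particle flying at velocity $f_{\rm c}$ between obstacles, which gives $R(t)=\rme^{-t/\tau}/\tau$. It argued that the inverse response time is linear in $f_{\rm c}-v$, and conjectured a transition at $v=f_{\rm c}$. Our solution confirms these points. We know of no previous solution at $v>0$ for a spring-driven particle with short-ranged force correlations. The recent results of Ref.~\cite{RR} on stick-slip at finite velocity concern a different system, a fully connected model with stress overshoots.

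\section{Analytical solution}
\label{s:solution}

\subsection{Backward trajectories}

Let $w(t)=vt+h(t)$ with $0<v\le Mf$, where $h$ is Lipschitz, non-decreasing, and grows by at most $m^{-2}$ in total. Denote by $u^0_w$ the quasi-static position, i.e.\ the smallest root of $m^2(w-u)+F(u)$. We start the particle at time $t_0$ from $u^0_{w(t_0)}$, and define $u(t)$ as the limit $t_0\to-\infty$. Appendix \ref{a:steady} shows that these solutions move forward, stay behind $u^0_{w(t)}$, and obey Middleton's no-passing rule \cite{Middleton}.

To decide whether the particle has passed $z$ by time $t$, we follow the solution of \Eq{EOM} through $(z,t)$ into the past. As a function of the distance $\xi=z-u$, its time obeys
\be\label{back}
\frac{\rmd t(\xi)}{\rmd\xi}=-\frac1{V(\xi)},\qquad V(\xi):=m^2\big[w(t(\xi))-z+\xi\big]+F(z-\xi),\qquad t(0)=t.
\ee
This equation has a unique solution as long as $V>0$. We call $(z,t)$ {\em free} if $V(\xi)>0$ for all $\xi\ge0$. For every $m$ and almost every landscape,
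\be\label{duality}
u(t)>z\quad\Longrightarrow\quad(z,t)\mbox{ is free}\quad\Longrightarrow\quad u(t)\ge z .
\ee

Suppose first that $(z,t)$ is not free. Then the backward trajectory ends at a point $(z',t')$ where $V=0$, or already $V\le0$ at $(z',t')=(z,t)$. In both cases $u(t')\le u^0_{w(t')}\le z'$, and no-passing gives $u(t)\le z$.

Suppose next that $(z,t)$ is free. Since $V$ grows at most linearly in $\xi$, the trajectory reaches every earlier time $t_0$. Each position behind it was crossed before $t_0$ with a positive total force, and this force has increased since. At time $t_0$ the trajectory is therefore behind $u^0_{w(t_0)}$, and no-passing gives $z\le u(t)$. This proves \Eq{duality}.

\Eq{duality} turns the steady state into a survival problem. It is a pathwise analog of Siegmund's duality \cite{Siegmund}. Its advantage is that the pinned motion itself need not be analyzed.

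\subsection{Reduction to deterministic characteristics}

Set $\epsilon:=m^{1/2}$, $\eta:=m^{-3/2}$ and $Y_0:=4(M+1)f$. We call a deterministic function $b$ on an interval of length $L\le f^4/m^2$ {\em admissible} if $f-1\le b\le Y_0$ and its total variation is at most $f^5$. We need three estimates, proven in appendices \ref{a:pin} to \ref{a:tail}.

{\em (a) Pinning.} For a fixed number of admissible functions $b_j(u)$ on intervals $I_j$, and for $\epsilon'=0$ or $\epsilon'=\epsilon$,
\be\label{est-a}
\Big|\,\Prob\big[b_j+F>\epsilon'\mbox{ on }I_j\mbox{ for all }j\big]-\rme^{-\Lambda}\Big|\le\delta,\qquad
\Lambda:=\int\rmd u\max_{j:\,u\in I_j}\lambda\big(b_j(u)\big).
\ee

{\em (b) Travel time.} For an admissible $b(\xi)$, with probability at least $1-\delta$,
\be\label{est-b}
\left|\int_0^\xi\frac{\rmd\xi'}{\max\big(b(\xi')+F(z-\xi'),\epsilon\big)}-\int_0^\xi\frac{\rmd\xi'}{c(b(\xi'))}\right|<\eta\qquad\mbox{for all }\xi\le L.
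\ee

{\em (c) Large forces.} Fix $z$ and $Y\ge Y_0$. Outside an event of probability at most $m^{-2}\rme^{-Y^2/10}$, all points $(z,t)$ with $m^2[w(t)-z]\ge Y$ are free. This probability is smaller than $m$.

We now define two {\em characteristics}, by replacing $V$ in \Eq{back} with $c$ and shifting the starting time,
\be\label{char}
\frac{\rmd t^\pm}{\rmd\xi}=-\frac1{c(b^\pm)},\qquad b^\pm(\xi):=m^2\big[w(t^\pm(\xi))-z+\xi\big],\qquad t^\pm(0)=t\pm\eta.
\ee
Each is followed over a range $L\le f^4/m^2$ on which $f-1\le b^\pm\le Y_0$. Its variation is then at most $m^2L(1+2M)+1$, so it is admissible. Given points $(z_j,t_j)$, let $\Lambda^\pm$ be the integral in \Eq{est-a} formed with their characteristics $b_j^\pm$. We claim that
\be\label{sandwich}
\rme^{-\Lambda^-}-\delta\;\le\;\Prob\big[\mbox{all }(z_j,t_j)\mbox{ are free}\big]\;\le\;\rme^{-\Lambda^+}+\delta ,
\ee
where for the lower bound each $b_j^-$ must end at the value $Y_0$.

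For the upper bound, assume \Eq{est-b} for $b^+$, and let $(z,t)$ be free. Initially $t(\xi)<t^+(\xi)$, and while this holds, $0<V\le b^++F$. At a first point of equality $\xi_1$ we would have
\be
t-t(\xi_1)\ge\int_0^{\xi_1}\frac{\rmd\xi}{\max(b^++F,\epsilon)}>\int_0^{\xi_1}\frac{\rmd\xi}{c(b^+)}-\eta=t-t^+(\xi_1),
\ee
a contradiction. Hence $b^++F>0$ on the whole range. Applying this to each $j$ and using (a) gives the upper bound.

For the lower bound, assume \Eq{est-b} for $b^-$, and that $b^-+F>\epsilon$ on the whole range. While $t(\xi)>t^-(\xi)$ we have $V\ge b^-+F>\epsilon$, so the trajectory continues. At a first point of equality,
\be
t-t(\xi_1)\le\int_0^{\xi_1}\frac{\rmd\xi}{b^-+F}<\int_0^{\xi_1}\frac{\rmd\xi}{c(b^-)}+\eta=t-t^-(\xi_1),
\ee
again a contradiction. The trajectory thus arrives at $\xi=L$ with a spring force of at least $Y_0$. Estimates (a) and (c) then give the lower bound. This proves \Eq{sandwich}.

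For quasi-static driving, $u^0_w>z$ means that $m^2(w-u)+F(u)>0$ for all $u\le z$. \Eq{sandwich} then holds with $b^\pm=m^2(w-u)$, by (a) and (c) alone.

\subsection{Force distribution}

Let $w=vt$ and $Y=m^2(vt-z)$. By \Eq{duality}, the probability that $(z,t)$ is free lies between $\Prob(y<Y)$ and $\Prob(y\le Y)$. \Eq{char} becomes
\be\label{char-v}
\frac{\rmd b^\pm}{\rmd\xi}=m^2\Big[1-\frac v{c(b^\pm)}\Big],\qquad b^\pm(0)=Y\pm v\epsilon .
\ee
For $b\ge f-1$ we have $c'(b)\ge1/2$, and thus $|c(b)-v|\ge|b-y_*|/2$. A characteristic starting in $[y_*+\epsilon,Y_0]$ therefore reaches $Y_0$ within $L\le2m^{-2}Y_0\ln(Y_0/\epsilon)={\cal O}(f^3/m^2)$. Changing variables from $\xi$ to $b$,
\be
\Lambda^\pm=\frac1{m^2}\int_{Y\pm v\epsilon}^{Y_0}\frac{\lambda(b)\,c(b)}{c(b)-v}\,\rmd b .
\ee
Extending this integral to infinity changes it by less than $m$. Starting values beyond $Y_0$ are covered by (c). With $\delta_0:=(v+1)\epsilon$, this proves \Eq{R1} for $Y\ge y_*+\delta_0$.

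For smaller $Y$ the lower bound is trivial. For $|Y-y_*|\le\delta_0$ the upper bound follows from monotonicity in $Y$. It remains to show that $\Prob(y<y_*-\delta_0)\le\delta$. There are two cases.
\begin{itemize}
\item If $y_*\le f-1/2$, we use the bound just proven at $Y=f-1/3$, together with $Q(f-1/4)\le\exp(-\rme^{f/5})\le m$.
\item If $y_*>f-1/2$, take $Y=y_*-\delta_0$. Then $b^+$ starts at $y_*-\epsilon$ and decreases to $f-1$ within $L={\cal O}(f^3/m^2)$. The part $f-1\le b^+\le f-2/3$ alone gives $\Lambda^+\ge\rme^{f/2}$, and the upper bound in \Eq{sandwich} applies.
\end{itemize}
This proves \Eq{R1}.

For the moments we need the tails. By (c), $\Prob(y>Y)\le m^{-2}\rme^{-Y^2/10}$ for $Y\ge Y_0$. Since a free point has $V(0)>0$, also $\Prob(y<Y)\le{\cal N}(Y):=\int_{-\infty}^Y\varphi$. Forces with $|y|>Y_0$ thus contribute less than $m$ to any fixed moment. For $|y|\le Y_0$, \Eq{R1} gives an error $\delta$ times a power of $f$, which is again $m^{1/2-o(1)}$.

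\subsection{The limit $m\to0$}

Let $H$ be Lipschitz, and put $t_j=\tau s_j$, $z_j=\rho Z_j-f/m^2$ and $u=\rho Z-f/m^2$. Since $\nu<1$, \Eq{char} gives for small $m$
\be\label{dom}
f\,(b_j^\pm-f)\ge\tfrac12(1-\nu)(Z_j-Z)-\mbox{const}.
\ee
The characteristics therefore stay above $f-1$, and reach $Y_0$ within $L={\cal O}(f/m^2)$. On bounded ranges of $Z$ we have $c(b_j^\pm)/f\to1$, while $\eta/\tau\to0$. Hence
\be
t_j^\pm/\tau\to s_j-Z_j+Z,\qquad f\,(b_j^\pm-f)\to W(s_j-Z_j+Z)-Z .
\ee
Moreover $\rho\lambda(f+x/f)$ converges to $\rme^{-x}$, and is bounded by $(1+|x|)\rme^{-x}$. By \Eq{dom} and dominated convergence, both $\Lambda^\pm$ tend to the integral in \Eq{R2}. As this integral is continuous in the $Z_j$, Eqs.~\eq{duality} and \eq{sandwich} prove \Eq{R2}.

The position is monotonic in the protocol (appendix \ref{a:steady}). Steps in $H$ can thus be enclosed between steep ramps, which extends \Eq{R2} to them. For the same reason $u$ lies between the steady states for $w=vt+\rho\inf H$ and $w=vt+\rho\sup H$. For these, all moments of $f(y-f)$ are bounded, since $Q$ has uniformly exponential tails in this variable. This gives the convergence of moments.

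The limit has a simple realization. Draw obstacles $(U_i,W_i)$ from a Poisson process of intensity $\rme^{U-W}\rmd U\rmd W$. Obstacle $i$ sits at $U_i$, and gives way at time $\sigma_i:=\sup\{s:W(s)\le W_i\}$. Then
\be\label{Poisson}
U(s)=\min_i\big[U_i+\max(s-\sigma_i,0)\big].
\ee
Indeed, $U(s_j)>Z_j$ holds if and only if no obstacle has both $U_i\le Z_j$ and $W_i\ge W(s_j-Z_j+U_i)$. The probability that the union of these regions is empty is \Eq{R2}. In physical units, the particle is either at rest or moves at velocity $f$.

\section{Experimental signatures}
\label{s:obs}

\subsection{Critical force}

Fix $\nu<1$, and write $Y=f+x/f$. Then $\varphi(Y)=m^2\rme^{-x-x^2/(2f^2)}$ and $c(Y)=f+(x-1)/f+\dots$, so that \Eq{Q} gives
\be
-\ln Q=\frac{\rme^{-x}}{1-\nu}\left[1-\frac1{f^2}\Big(\frac{x^2}2+\frac{\nu x}{1-\nu}+1\Big)+{\cal O}(f^{-4})\right].
\ee
We equate this to $\rme^{-g}$, where $g$ is a standard Gumbel variable, with cumulants $\gE$, $\pi^2/6$, $2\zeta(3),\dots$ Solving for $x$,
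\be\label{x-exp}
x=x_0-\frac1{f^2}\Big(\frac{x_0^2}2+\frac{\nu x_0}{1-\nu}+1\Big)+{\cal O}(f^{-4}),\qquad x_0:=g-\ln(1-\nu).
\ee
The remainder is polynomially bounded in $g$ for $|g|\le\sqrt f$, and larger $|g|$ contribute less than any power of $1/f$. We may thus average term by term. At $v=0$,
\be\label{fc}
f_{\rm c}=\overline y=f+\frac{\gE}f-\frac{1+\gE^2/2+\pi^2/12}{f^3}+{\cal O}(f^{-5}).
\ee

Ref.~\cite{tBW} uses $f_{\rm c}^0=\sqrt{2\ln m^{-2}}$ in place of $f$, and needs two empirical adjustments. The first is the replacement $m^{-2}\to0.39\,m^{-2}$ in the force distribution, made to fit the measured velocities. \Eq{scales} identifies this factor at leading order as $1/\sqrt{2\pi}=0.399$. The second is a shift of the critical force by $-0.35$. At $m^2=10^{-2}$, \Eq{fc} lies $0.36$ below the expansion of Ref.~\cite{tBW} truncated at the same order. The shift is not a constant, however: it vanishes for $m\to0$ as $-\ln(\sqrt{2\pi})/f$.

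At a finite velocity, \Eq{x-exp} gives the force-velocity relation
\be
\overline y=f_{\rm c}-\frac1f\ln\Big(1-\frac vf\Big)+{\cal O}(f^{-3}).
\ee

\subsection{The response function}

For $n=1$, \Eq{R2} reads $\Prob[U(s)>Z]=\exp[-\rme^Z\Phi(s)]$, where
\be
\Phi(s)=\int_0^\infty\rmd s'\,\rme^{-s'-W(s-s')},\qquad(\partial_s+1)\Phi=\rme^{-W}.
\ee
For every protocol, $-U(s)$ thus has a Gumbel distribution of fixed width, and $\overline U=-\ln\Phi-\gE$. The mean position obeys a closed equation,
\be
\partial_s\overline U=1-\rme^{\gE+\overline U-W}.
\ee
Now add to steady driving a kick $\delta w=k\rho$ at $t=0$. For $s>0$, the solution is $(1-\nu)\Phi=\rme^{-\nu s-k}+(1-\rme^{-k})\rme^{-s}$. The additional mean displacement is
\be\label{kick}
\overline{\delta u}(t)=\delta w-\rho\ln\Big[1+(\rme^{\delta w/\rho}-1)\,\rme^{-t/\tau_v}\Big],\qquad\tau_v:=\frac\tau{1-\nu}=\frac\rho{f-v}.
\ee
Taking $k\to0$ after $m\to0$ gives the linear response $R_v(t)=\rme^{-t/\tau_v}/\tau_v$. This derives the dependence on $f_{\rm c}-v$ and the scaling collapse reported in Ref.~\cite{tBW}, and extends the collapse to kicks of any size.

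\subsection{Avalanche sizes and durations}

Let $W=\nu s$ with $0<\nu<1$. By \Eq{Poisson}, the curve $U(W)$ is the lower boundary of the union of the wedges $\{U\ge U_i,\ W-\nu U\le W_i-\nu U_i\}$. Consider the map
\be\label{shear}
W'=W-\nu U,\qquad U'=(1-\nu)U-\ln(1-\nu).
\ee
It turns the wedges into quadrants $\{U'\ge U_i',\ W'\le W_i'\}$. It also preserves the intensity, since $\rme^{U'-W'}\rmd U'\rmd W'=\rme^{U-W}\rmd U\rmd W$. Hence {\em $U'(W')$ has exactly the law of the quasi-static process}, which is the Gumbel class of Ref.~\cite{DPM}.

The jumps of $U'$ are exponential with unit mean. Undoing the map, the sizes $S$ and durations $T=S/f$ of the avalanches of the limit process have the densities
\be
P(S)=\frac{1-\nu}\rho\,\rme^{-(1-\nu)S/\rho},\qquad P(T)=\frac1{\tau_v}\rme^{-T/\tau_v}.
\ee
The pinned intervals in $w$ remain exponential with mean $\rho$. The particle moves during a fraction $\nu$ of the time.

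Small avalanches are invisible on the scale $\rho$. At $v=0$ they can be found separately. Since $u^0_w$ is a first-passage point, the landscape ahead of it is an Ornstein-Uhlenbeck process started at $-y$. The rescaled force $X(\hat S):=f\,[y+F(u^0_w+\hat S/f^2)]$ obeys
\be
\rmd X=(y/f-X/f^2)\,\rmd\hat S+\sqrt2\,\rmd B,\qquad X(0)=0,
\ee
with $B$ a standard Brownian motion. For $m\to0$ the drift tends to $1$. After a kick $k\rho$, the particle stops when $X+k-m^2\hat S/f$ first vanishes. The law of $\hat S=f^2S$ thus tends to the Brownian first-passage law
\be
P(\hat S)=\frac k{\sqrt{4\pi}\,\hat S^{3/2}}\exp\Big(-\frac{(k+\hat S)^2}{4\hat S}\Big).
\ee
Its total weight $\rme^{-k}$ is the probability that the limit process does not move. The ABBM power law is therefore cut off at $S\simeq4/f^2$, asymptotically well below the correlation length of $F$.

\subsection{The disorder correlator $\Delta_v(w)$}

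\subsubsection{Derivation}
Write $\bar\nu:=1-\nu$, and let $x(W)=W-U$ be the rescaled force. Take \Eq{R2} at two points $W_1$ and $W_2=W_1+w$, with $w\ge0$ and $Z_j=W_j-x_j$. The integrand is the maximum of the two functions
\be
g_j(Z)=\rme^{\bar\nu Z+\nu Z_j-W_j}\,\Theta(Z_j-Z).
\ee
With $\nu=0$, the same expression follows from the quasi-static version of \Eq{sandwich}. The integral of $g_j$ is $a_j:=\rme^{-x_j}/\bar\nu$. The integral of $\min(g_1,g_2)$ is the smallest of the four numbers $\bar\nu^{-1}\rme^{\bar\nu Z_i+\nu Z_j-W_j}$. One of them, $a_2^{\bar\nu}a_1^\nu\rme^{\bar\nu w}$, is at least $\min(a_1,a_2)$ and can be dropped. Thus
\be\label{two}
\Prob\big[x(W_1)<x_1,\,x(W_2)<x_2\big]=\exp\Big[-a_1-a_2+\min\big(a_1,\,a_2,\,a_1^{\bar\nu}a_2^\nu\rme^{-\bar\nu w}\big)\Big].
\ee
In extreme-value statistics, $x(W)$ is called a moving-maximum process. At $\nu=1/2$, \Eq{two} is the law found by de Haan and Pereira for their double-exponential model (Ref.~\cite{dHP}, Proposition 2.1).

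By Hoeffding's identity \cite{Lehmann}, the covariance is the integral over $x_1$ and $x_2$ of the difference between \Eq{two} and $\rme^{-a_1-a_2}$. Set $a_1=a_2\rme^q$, and integrate over $a_2$ using $\int_0^\infty(\rme^{-Aa}-\rme^{-Ba})\,\rmd a/a=\ln(B/A)$. This proves \Eq{R3}.

\subsubsection{Properties}
At $\nu=0$, differentiating \Eq{R3} gives $-w/(\rme^w-1)$, so we recover \Eq{DeltaDPM}.

At $w=0$, the minimum in \Eq{R3} equals $\min(1,\rme^q)$ for every $\nu$. The integral is then $\int\ln(1+\rme^{-|q|})\,\rmd q=\pi^2/6$.

For the area, substitute $p=\bar\nu(w-q)$ to get
\be
\bar\nu\int_0^\infty\tilde\Delta_\nu(w)\,\rmd w=-\int_{-\infty}^\infty\!\rmd q\int_{-\bar\nu q}^\infty\!\rmd p\,\ln\left[1-\frac{\min(1,\rme^q,\rme^{-p})}{1+\rme^q}\right].
\ee
The derivative of the r.h.s.\ with respect to $\bar\nu$ is $\int q\ln(1+\rme^{-|q|})\,\rmd q=0$. Its value at $\nu=0$ is $\int_0^\infty w^2/(\rme^w-1)\,\rmd w=2\zeta(3)$. This proves \Eq{sumrules}.

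For $0<\nu<1$, expanding \Eq{R3} gives
\be\label{asympt}
\tilde\Delta_\nu(w)\simeq\frac{\pi^2}6-\frac{1-\nu}{2\nu}\,w^2\quad(w\to0),\qquad
\tilde\Delta_\nu(w)\simeq\frac\pi{\sin\pi\nu}\,\rme^{-(1-\nu)w}\quad(w\to\infty).
\ee
The cusp is rounded, and the decay length grows to $\rho/(1-\nu)$. Finally, the substitution $q\to-q$ yields the symmetry
\be
\tilde\Delta_\nu\Big(\frac r{1-\nu}\Big)=\tilde\Delta_{1-\nu}\Big(\frac r\nu\Big).
\ee
For $\nu\to1$, the quasi-static shape \eq{DeltaDPM}, including its cusp, therefore reappears on the scale $\rho/(1-\nu)$.

\subsubsection{Comparison with the folding formula}
With $\tilde\Delta_0$ and $R(t)=\rme^{-t/\tau}/\tau$, \Eq{fold} gives the amplitude $\pi^2/6-\nu+{\cal O}(\nu^2)$ and the area $2\zeta(3)$. Both differ from \Eq{sumrules} at first order in $\nu$. No other normalized response function can repair this, since folding always conserves the area. \Eq{shear} shows the reason. The velocity stretches the saw-tooth signal $y_w$ along the $w$ axis without changing the height of its teeth, whereas a linear filter cuts them.

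Ref.~\cite{tBW} did observe the predicted drop of the amplitude at $m^2=10^{-2}$. At finite $m$ our solution has a drop as well. The variance of \Eq{x-exp} gives
\be\label{drop}
\frac{\Delta_v(0)}{\Delta(0)}=1-\frac2{f^2}\Big[\frac\nu{1-\nu}-\ln(1-\nu)\Big]+{\cal O}(f^{-4}).
\ee
The initial slope in $\nu$ is $-4/f^2$, compared to $-6/\pi^2$ from folding. The two coincide at $f^2=2\pi^2/3$, i.e.\ at $m^2\approx0.015$. The expansion is only indicative at such a mass, but it suggests why that test succeeded. For $m^2=10^{-4}$ and $v=0.5$, \Eq{drop} predicts a drop of about $3\%$ from the value of $\Delta(0)$ at the same mass. Folding predicts about $7\%$.

\subsection{Reconstructing $\Delta(w)$ from data at $v>0$}

Ref.~\cite{tBW} inverts \Eq{fold} with the operator $1-(\tau v)^2\partial_w^2$. By \Eq{asympt}, this yields $\pi^2/6+\nu(1-\nu)$ at $w=0$, which overestimates the amplitude.

\Eq{shear} provides a reconstruction which is exact for $m\to0$, at any $\nu<1$. As $W'-U'=W-U+\ln(1-\nu)$, the map changes the force only by a constant. One therefore plots the recorded force $y$ against
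\be\label{unfold}
w'=w-\nu\,u_w
\ee
instead of $w$. All connected correlation functions of the resulting signal are the quasi-static ones. The procedure requires neither derivatives of the data nor the response function. Its one parameter $\nu$ can be read off from the record, as the fraction of time spent in avalanches.

\subsection{The transition at $v\simeq f_{\rm c}$}

\Eq{R1} also holds for $\nu\ge1$. At fixed $\nu>1$ we have $\varphi(y_*)=m^{2\nu^2-o(1)}$, and hence $-\ln Q(y_*+\delta)\le m^{2\nu^2-2-o(1)}$. The force concentrates at $y_*$, the value for steady sliding, and
\be
\Delta_v(0)\le m^{\min(1/2,\;2\nu^2-2)-o(1)}.
\ee
The limit of $f^2\Delta_v(0)$ is thus $\pi^2/6$ for all $\nu<1$, and zero for all $\nu>1$. This establishes the transition conjectured in Ref.~\cite{tBW}.

To resolve the jump, let $m\to0$ at fixed $\theta:=v^2\varphi(y_*)/m^2$, with $c(y_*)=v$. This means
\be
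v=f+\frac{2\ln f-1-\ln\theta+o(1)}f .
\ee
For $y=y_*+x/f$ we have $f[c(y)-v]\to x$ and $\varphi(y)c(y)^2/m^2\to\theta\rme^{-x}$. Eqs.~\eq{Q}-\eq{R1} give
\be\label{crossover}
\Prob\big[f(y-y_*)\le x\big]\to\exp\Big(-\theta\int_x^\infty\frac{\rme^{-x'}}{x'}\,\rmd x'\Big),\qquad x>0 .
\ee
This law approaches a shifted Gumbel distribution for $\theta\to\infty$, and a point mass at $x=0$ for $\theta\to0$. The transition has a width of order $1/f$ in $v$, so it sharpens only logarithmically with the mass.

\section{Summary and conclusion}

We have solved the Ornstein-Uhlenbeck model of depinning for a soft spring, without expanding in the driving velocity. Following trajectories backward in time reduces the steady state to a survival problem, which we evaluated with an error vanishing as a power of $m$. This gives the force distribution at all velocities up to any fixed multiple of $f_{\rm c}$. Below $f_{\rm c}$ it gives all correlation and response functions of the limit $m\to0$. In that limit the folding formula fails at first order in $v/f_{\rm c}$, and the change of variables \eq{unfold} takes its place.

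Our results are asymptotic in $m$, and the bounds do not control the error at a given mass such as $m^2=10^{-2}$. We have not treated the instantaneous velocity, or the response on microscopic times. The proofs concern a single degree of freedom, so they do not decide how accurate \Eq{fold} is for the extended walls of Ref.~\cite{Magnets}. They do suggest a direct test, which is to measure both the amplitude and the area of $\Delta_v(w)$ at several velocities.

\appendix

\section{No-passing rule and steady state}
\label{a:steady}

As $F$ is not Lipschitz, we give an argument which uses only its continuity. Let $u_1$ and $u_2$ solve \Eq{EOM} for strictly increasing protocols $w_1\le w_2$. For $a>0$, the difference $D(t)=u_2(t+a)-u_1(t)$ has at each of its zeros the derivative $m^2[w_2(t+a)-w_1(t)]>0$. Once $D\ge0$, it therefore remains so. If $u_2$ is non-decreasing and $u_1(t_0)\le u_2(t_0)$, then $D(t_0)\ge0$ for all $a$. Letting $a\to0$ gives $u_1\le u_2$ at all later times. This is the no-passing rule.

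The root $u^0_w$ exists, since $F$ almost surely grows sublinearly. A solution started from $u^0_{w(t_0)}$ cannot fall below its starting point, because the total force there is positive on the left. The argument above with $u_1=u_2$ then shows that it is non-decreasing, and no-passing shows that it is unique. It cannot reach $u^0_{w(t)}$ before time $t$, because the total force at that position is negative until then. It follows that the solution at time $t$ is non-increasing as $t_0$ decreases, so the limit $t_0\to-\infty$ exists. The limit is finite by \Eq{duality} and (c), and monotonic in the protocol by no-passing.

\section{Probability of not being pinned}
\label{a:pin}

Let ${\cal H}_b=-\partial_F^2+F\partial_F$, with an absorbing boundary at $F=-b$. It is self-adjoint for the scalar product with weight $\varphi$. Denote its lowest eigenvalue by $\lambda_1(b)$, and its normalized ground state, extended by zero, by $\psi$. The Gaussian Poincar\'e inequality, ${\rm Var}\,\psi\le\int\psi'^2\varphi$, gives
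\be\label{Poincare}
\langle\psi,1\rangle^2\ge1-\lambda_1 .
\ee
The solution of ${\cal H}_bG=1$ has $G'(F)={\cal N}(-F)/\varphi(F)$. Hence
\be
J(b):=\langle1,{\cal H}_b^{-1}1\rangle=\int_{-\infty}^b\frac{{\cal N}(z)^2}{\varphi(z)}\,\rmd z .
\ee
The spectral decomposition and \Eq{Poincare} imply $1/\lambda_1-1\le J\le1/\lambda_1$. Bounds of this type are due to Aldous and Brown \cite{AB}. Now $1/\lambda(b)=\int_0^b\rmd z/\varphi(z)$, and $(1-{\cal N}^2)/\varphi$ is bounded for $z\ge0$. Thus $J=1/\lambda+{\cal O}(b)$, and
\be\label{lambda1}
\lambda_1(b)=\lambda(b)\,\big[1+{\cal O}\big(b\lambda(b)\big)\big].
\ee
The leading behavior $b\varphi(b)$ is classical \cite{Pickands}.

For a varying boundary $b(u)$, cut the line into blocks of length $\ell$. Let $\alpha_k$ and $\beta_k$ be the infimum and supremum of $\lambda_1(b(u))$ on block $k$, with $\lambda_1=0$ where there is no constraint. Then
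\be\label{blocks}
\prod_k(1-\beta_k)\,\rme^{-\ell\beta_k}\le\Prob\big[b+F>0\mbox{ everywhere}\big]\le\prod_k\rme^{-\ell\alpha_k}.
\ee
For the upper bound, replace $b$ on each block by its supremum. The probability becomes a matrix element of a product of operators $\rme^{-\ell{\cal H}_b}$, whose norms are $\rme^{-\ell\alpha_k}$. For the lower bound, use the infimum. Increasing events of a Gaussian process with non-negative covariance are positively correlated \cite{Pitt}, so the probability is at least the product over the blocks. By \Eq{Poincare}, each factor $\langle1,\rme^{-\ell{\cal H}_b}1\rangle$ is at least $(1-\beta_k)\rme^{-\ell\beta_k}$.

To prove (a), take $b=\min_jb_j-\epsilon'$ and $\ell=1/m$. For any constant $C$ we have $\rme^{Cf}=m^{-o(1)}$. Hence $\lambda$ and $|\lambda'|$ are at most $m^{2-o(1)}$ for $b\ge f-2$, and so is the total variation of $\lambda(b(u))$. It follows that $\Lambda\le m^{-o(1)}$, and that the upper and lower Riemann sums of $\lambda(b)$ differ from its integral by at most $m^{1-o(1)}$. The sum $\sum_k\beta_k$ and the correction from \Eq{lambda1} obey the same bound. Finally, the shift by $\epsilon'$ changes the integral by at most $\epsilon\,m^{-o(1)}$. \Eq{blocks} now gives \Eq{est-a}.

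\section{Travel time}
\label{a:time}

The function $1/c(b)$ equals the principal value of $\int\varphi(V-b)\,\rmd V/V$, since both solve $K'+bK=1$ with $K(0)=0$. The mean of $X:=1/\max(b+F,\epsilon)$ is given by the same integrand for $V>\epsilon$. For $b\ge f-1$, the region $V\le\epsilon$ contributes at most $\epsilon^{-1}m^{2-o(1)}$ to either integral. Thus
\be
\big|\overline X-1/c(b)\big|\le m^{3/2-o(1)},\qquad\overline{X^2}\le1+\epsilon^{-2}{\cal N}(1-b)\le2 .
\ee
Call the first integral in \Eq{est-b} ${\cal T}(\xi)$. Its mean differs from the second integral by at most $m^{-1/2-o(1)}<\eta/4$. Expanding in Hermite polynomials shows that the covariance of $X$ at two points is at most $2\rme^{-|\xi-\xi'|}$. The variance of ${\cal T}(\xi)$ is therefore at most $4L$.

Apply Chebyshev's inequality on a grid of spacing at most $\eta/2$. The probability that ${\cal T}$ deviates from its mean by $\eta/4$ or more at some grid point is ${\cal O}(L^2/\eta^3+L/\eta^2)\le m^{1/2-o(1)}$. Both integrals increase with $\xi$, and since $c\ge1$, the second changes by at most $\eta/2$ between grid points. This proves (b).

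\section{Large forces}
\label{a:tail}

Let $b(\xi)=Y-1+m^2\xi/2$ with $Y\ge Y_0$, so that $b\ge4v$. Suppose that $F(z-\xi)>-b(\xi)/2$ for all $\xi\ge0$, and follow a backward trajectory whose spring force starts at $y\ge Y$. As long as $y\ge b$, we have $V>b/2\ge2v$, so the elapsed time is less than $\xi/(2v)$. Since $m^2h$ varies by at most $1$, it follows that $y(\xi)>Y+m^2\xi-m^2\xi/2-1=b(\xi)$. The force thus never reaches $b$, and the point is free.

By Eqs.~\eq{lambda1} and \eq{blocks} with $\ell=1$, the assumption on $F$ fails with probability at most
\be
2\sum_{k\ge0}\lambda_1\big(b(k)/2\big)={\cal O}\Big(m^{-2}\,Y\,\varphi\big(\tfrac{Y-1}2\big)\Big)\le m^{-2}\rme^{-Y^2/10}.
\ee
This proves (c).

\end{document}
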